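# Zero-Threshold Chaotic Vibrations in Biomimetic Scale Substrates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beams covered with overlapping scales stiffen when bending brings the scales into contact. Recent simulations of a one-mode singular reduced-order model (sROM) found chaos at finite load, and indicated that both asymmetry and damping oppose it. Here, we prove that these beams are chaotic and determine exactly when the chaos survives at arbitrarily small amplitude. It does so, for an open set of damping coefficients and frequencies, if and only if the bending stiffnesses on the two sides of zero curvature differ. Every one-sided texture of flat-lying scales meets this condition, however weak its contact stiffness. The result holds for the sROM and, with all modes retained, for the continuum beam with curvature-rate damping outside a countable set of values. For stiff contact of relative stiffness $K$, the largest damping that permits such chaos lies between $0.3\sqrt K$ and $\sqrt K$, so even an overdamped substrate can be chaotic. In part of this range the sROM has strange attractors for a set of frequencies of positive measure. All arguments are analytical.

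***Significance:*** Contact-induced chaos needs neither a finite deflection nor an approach to jamming. For flat-lying scales, any mismatch between the two faces removes the amplitude threshold, whereas matched faces restore it. The damping that chaos can tolerate is fixed by the contact stiffness and therefore grows with overlap.

## I. Introduction

Stiff overlapping scales give a soft beam a bending response that is linear before engagement, hardens as the scales slide, and finally locks [1]. Bateniparvar, Farahmand and Ghosh [2] condensed this response into a forced oscillator, the sROM, and compared it with finite element simulations. Their numerical sweeps showed period doubling and chaos, which was delayed by asymmetry and quenched by moderate damping. The model has since been proposed as a physical reservoir computer [3]. This evidence for chaos is numerical, and the regime maps retain one mode. It leaves open how small a chaotic motion can be, how much damping it can withstand, and whether it persists when the other modes are restored.

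Existing theory does not settle these questions. Chaos in bilinear oscillators has long been known from numerical and semi-analytical work [4,5]. The proofs known to us for related oscillators use nearly stepwise forcing [6], a homoclinic loop of the unforced system [7], or rigid impacts [8]. Holmes and Marsden [9] proved chaos for a continuum beam, starting from the homoclinic loop created by buckling. A scale substrate has a single potential well, finite contact stiffness and harmonic loading. Its nonlinearity also acts on the highest spatial derivatives.

Here, we give a necessary and sufficient condition on the texture for chaos at vanishing amplitude. We then locate the damping limit of this chaos within a constant factor for stiff contact, and prove the existence of strange attractors. The horseshoes are carried from one mode to the full beam by a persistence argument that applies to any horseshoe of the limiting oscillator.

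## II. Methods and Models

We use the nondimensional time and deflection of Ref. [2], scale the span to $0<x<\pi$, and write $\kappa=-y_{xx}$. With $[z]_+=\max(z,0)$, the tangent barrier law of that work is

$$
M(\kappa)=\kappa+M_+(\kappa)-M_-(-\kappa),\qquad
M_\pm(\kappa)=\frac{K_\pm}{b_\pm}\tan\big(b_\pm[\kappa-\kappa_e^\pm]_+\big). \tag{1}
$$

The signs label the two faces. The constant $b_\pm>0$ sets the locking curvature. The constant $K_\pm\ge0$ is the contact stiffness at engagement relative to the substrate, and it vanishes on a bare face. With the fit of Ref. [2], $K$ grows with the overlap ratio as $\eta^{2.05}$ for flat scales at fixed pitch. The engagement curvature $\kappa_e\ge0$ is proportional to $\theta_0/(\eta-1/2)$ at small inclination $\theta_0$. We keep the engagement sharp, without the numerical smoothing used in Ref. [2].

The two slopes of $M$ at zero curvature are

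$$
k_\pm=\begin{cases}1+K_\pm,&\kappa_e^\pm=0,\\ 1,&\kappa_e^\pm>0.\end{cases}
$$

The simply supported beam obeys

$$
y_{tt}+\delta_0y_t-\big(M(\kappa)+\nu\kappa_t\big)_{xx}=\gamma\sin x\cos\Omega t. \tag{2}
$$

This is the continuum model of Ref. [2], supplemented by the curvature-rate damping discussed there. We take $\delta_0\ge0$ and $\nu>0$, and put $\delta=\delta_0+\nu$. Let $f_n$ denote the coefficient of $\sin nx$ in $f$. The weak form of Eq. (2) is

$$
\ddot\kappa_n+\delta_n\dot\kappa_n+n^4M(\kappa)_n=\gamma\,\mathbf 1_{n=1}\cos\Omega t,\qquad \delta_n=\delta+\nu(n^4-1), \tag{3}
$$

for all $n\ge1$. Keeping only the first mode gives the sROM,

$$
\ddot Y+\delta\dot Y+F(Y)=\gamma\cos\Omega t,\qquad F(Y)=\frac2\pi\int_0^\pi M(Y\sin x)\sin x\,dx, \tag{4}
$$

whose curvature is $\kappa=Y\sin x$.

A *response* of either model is a continuous solution, defined for all real $t$, whose curvature stays bounded away from locking. We call the model *chaotic* if, on some set of responses, translation by a fixed number of forcing periods is conjugate to the full shift on two symbols. The topology is that of locally uniform convergence. Such a set has positive entropy, infinitely many subharmonics and uncountably many aperiodic motions.

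A texture has *zero-threshold chaos* at $(\delta,\Omega)$ if the following holds for Eq. (4), and also for Eq. (2) with every $\nu\in(0,\delta]$ outside a countable set:

> There are $C,c,\gamma_0>0$ such that, for every $0<\gamma<\gamma_0$, the model has a chaotic set of responses with $|\kappa|\le C\gamma$. This remains true when the vanishing engagement curvatures are raised to any values up to $c\gamma$.

The constants may depend on $\nu$.

Setting $Y=\gamma X$ and letting $\gamma\to0$ gives the bilinear oscillator

$$
\ddot X+\delta\dot X+g(X)=\cos\Omega t,\qquad g(X)=k_+[X]_+-k_-[-X]_+. \tag{5}
$$

We construct chaos in Eq. (5) in SM2 and SM3. We transfer it to the sROM in SM1 and to the continuum in SM4.

## III. Results and Discussion

We first classify the textures.

**Theorem 1.**

*(a) If $k_+\ne k_-$, the texture has zero-threshold chaos for a nonempty open set of $(\delta,\Omega)$ with $\delta>0$. This set contains arbitrarily large frequencies.*

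*(b) If $k_+=k_-$, then for every $\delta>0$ and $\nu\in(0,\delta]$ there is $r>0$ such that, for all $\gamma$ and $\Omega$, each model has at most one response with $|\kappa|\le r$. Such a response is necessarily period-1.*

In the motions of part (a), a slow free vibration carries a fast forced ripple through the engagement point. When the two frequencies are nearly commensurate, the averaged dynamics has a cycle of two saddles. Along each connecting orbit, a trough of the ripple grazes the engagement point. The duration of the resulting excursion varies as the square root of its depth, and this singularity prevents the separatrices from joining. The argument needs only $k_+-k_-\neq0$.

Theorem 1 shows that the stabilizing effect of asymmetry reported in Ref. [2] does not extend to flat-lying scales at small amplitude. Matched faces then exclude small chaotic motions at every frequency, while any mismatch admits them at suitable damping and frequency.

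The theorem also gives the scaling of the threshold with inclination. Consider a one-sided texture with small $\kappa_e>0$, at a pair $(\delta,\Omega)$ from part (a). Motions with $|\kappa|\le\kappa_e$ are linear and cannot be chaotic. The load $\gamma=\kappa_e/c$ produces chaos. The infimum $\kappa_{\rm ch}$ of the peak curvature over chaotic sets therefore satisfies

$$
\kappa_e\le\kappa_{\rm ch}\le (C/c)\,\kappa_e. \tag{6}
$$

It vanishes linearly with $\theta_0$, while the locking curvature stays finite.

We next quantify the role of damping.

**Theorem 2.** *Let one face be bare and the other carry flat-lying scales of contact stiffness $K$. Write $\delta=\lambda\sqrt K$.*

*(a) For each $0<\lambda\le0.3$ and all sufficiently large $K$, there is zero-threshold chaos at and near*

$$
\Omega=\left(\frac{4\pi K}{3\delta}\right)^{1/3}. \tag{7}
$$

*(b) For each sufficiently small $\lambda>0$ and all sufficiently large $K$, the sROM has a strange attractor of amplitude $O(\gamma)$ for a set of $\Omega$ of positive measure, whenever $\gamma$ is small enough. The same holds if $\kappa_e$ is raised to a sufficiently small multiple of $\gamma$.*

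*(c) If $\delta>\sqrt{1+K}-1$, the uniqueness conclusion of Theorem 1(b) holds for the sROM. It holds for the continuum if $\nu>\sqrt{1+K}-1$.*

A *strange attractor* is a compact invariant set of the period map that attracts an open set of initial states and contains a dense orbit with a positive Lyapunov exponent.

For large $K$, parts (a) and (c) bound the supremum $\delta_{\max}$ of damping coefficients that allow zero-threshold chaos:

$$
0.3\sqrt K\le\delta_{\max}<\sqrt K. \tag{8}
$$

The upper bound is the classical circle criterion [10], and the lower bound shows that its order is sharp. The bare substrate is overdamped for $\delta>2$, so chaos survives far beyond critical damping when $K$ is large. In this regime the beam creeps toward engagement between cycles, and each brief contact throws it back by an amount that depends steeply on the penetration.

These results have definite limits. The constants $c$ and $\gamma_0$ and the required size of $K$ are not evaluated. The constructions use forcing well above the first natural frequency, so they do not certify the particular operating point simulated in Ref. [2]. Attraction is proved only for the sROM, and the chaotic sets of the continuum are of saddle type. Finally, rounding the engagement corner makes the two slopes equal, which restores a threshold by the proof of Theorem 1(b).

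## IV. Conclusions

A scale substrate admits chaos at arbitrarily small amplitude exactly when its moment–curvature law has a corner at zero curvature. This chaos persists in the damped continuum beam and under small scale inclination. For stiff contact, its damping limit is of order $\sqrt K$, and the sROM has strange attractors even when the substrate is overdamped. Inclination thus controls the amplitude at which chaos becomes possible, while overlap controls the dissipation it can withstand.

## Supplementary material

Auxiliary symbols are local to each section.

### SM1. Small-amplitude limit and uniqueness

We use four published results.

* **Burns–Weiss [11].** Suppose a surface diffeomorphism has two hyperbolic fixed points, and the unstable manifold of each crosses the stable manifold of the other topologically. Then it has a compact invariant set of positive entropy.
* **Katok [12].** A $C^{1+\alpha}$ surface diffeomorphism with such a set has a transverse homoclinic orbit to a hyperbolic periodic point.
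* **Smale–Birkhoff [13].** Every neighborhood of the closure of that orbit contains a hyperbolic horseshoe, on which an iterate is conjugate to the full two-shift. The orbit and the horseshoe persist under $C^1$-small perturbations.
* **Mora–Viana [14].** A smooth family of planar diffeomorphisms sufficiently $C^3$-close, in variables and parameter, to $(Z,v)\mapsto(a-Z^2,0)$ on a large compact box has strange attractors for a set of $a$ near $2$ of positive measure.

All our constructions lie in bounded regions, so the equations may be cut off far away.

Put $M_\gamma(u)=M(\gamma u)/\gamma$ and $F_\gamma(X)=F(\gamma X)/\gamma$. The *small-amplitude limit* means $\gamma\to0$, with any raised engagement curvatures being $o(\gamma)$. On a fixed bounded interval, both functions have chord slopes in a fixed range $[1,k^*]$. They converge uniformly to $g$, and their derivatives of all orders converge uniformly away from zero. We extend them linearly outside a large interval, which the solutions constructed below never leave.

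**Lemma 1.** *On bounded sets, the period map of Eq. (5) is a $C^{1+1/3}$ diffeomorphism. It depends continuously in $C^1$ on $(\delta,\Omega)$, and it is the $C^1$ limit of the rescaled sROM period maps. Along solution segments whose zeros are simple and interior, the solution map is smooth in the data and parameters, and the convergence holds in every $C^r$.*

*Proof.* Almost everywhere,

$$\dddot X=-\delta\ddot X-g'(X)\dot X-\Omega\sin\Omega t.$$

If $X,\dot X,\ddot X$ are all small, Eq. (5) makes $\cos\Omega t$ small, so $|\dddot X|\ge\Omega/2$. In a bounded family of solutions, every instant therefore has a neighborhood of fixed length on which one of $X,\dot X,\ddot X,\dddot X$ keeps its sign and stays away from zero. Hence, over each period,

$$
\operatorname{meas}\{t:|X(t)|\le h\}\le Ch^{1/3}. \tag{S1}
$$

It follows that solutions are differentiable in their data, and that the coefficient $g'(X(t))$ of the variational equation is $1/3$-Hölder in the data as an element of $L^1$. This coefficient is also the $L^1$ limit of the perturbed coefficients. Gronwall's inequality gives the assertions about the period map.

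Near a simple zero, use $X$ as the independent variable. The equations for $(t,\dot X)$ are then smooth in the unknowns, and the restoring force is a given continuous function of the independent variable. This gives the last assertion. ∎

Positive entropy for Eq. (5) thus yields a transverse homoclinic orbit. That orbit persists for nearby $(\delta,\Omega)$ and gives a horseshoe of the sROM in the small-amplitude limit.

**Lemma 2 (circle criterion [10]).** *Let $0<k_1\le q(t,x)\le k_2$, and let $\delta_n/n^2>\sqrt{k_2}-\sqrt{k_1}$ for all $n$. Then the only bounded $v$ satisfying*

$$\ddot v_n+\delta_n\dot v_n+n^4(qv)_n=0\qquad(t\in\mathbb R,\ n\ge1)$$

*is zero. The same holds for a single such equation with $q=q(t)$.*

*Proof.* Put $\bar k=(k_1+k_2)/2$ and $d_n=\delta_n/n^2$. Then $v=-\mathcal G[(q-\bar k)v]$, where $\mathcal G$ is a causal convolution. Its multiplier on mode $n$ at frequency $n^2\omega$ is $(\bar k-\omega^2+id_n\omega)^{-1}$. We have

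$$
|\bar k-\omega^2+id_n\omega|^2-\frac{(k_2-k_1)^2}{4}
=\big(\omega^2-\sqrt{k_1k_2}\big)^2+\Big[d_n^2-\big(\sqrt{k_2}-\sqrt{k_1}\big)^2\Big]\omega^2 .
$$

Since $d_n\to\infty$, the right side has a positive lower bound uniform in $n$ and $\omega$. Thus $v\mapsto\mathcal G[(q-\bar k)v]$ is a strict contraction in space-time $L^2$.

The kernels share an exponentially decaying bound, so the contraction survives a weight $e^{\sigma t}$ with small $\sigma>0$. By causality it also holds on each half-line $t\le t_0$. A bounded $v$ has finite weighted norm there, so $v=0$. ∎

The difference of two responses satisfies these equations, with $q$ a chord slope of $M$ or $F$. Also $\delta_n/n^2\ge\nu$. As $r\to0$, the chord slopes on $[-r,r]$ shrink to a single value when $k_+=k_-$. They lie in $[1,1+K+o(1)]$ in the setting of Theorem 2. This proves Theorems 1(b) and 2(c).

### SM2. Horseshoes for unequal stiffnesses

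Set $\delta=0$, $\varepsilon=1/\Omega$, $s=\Omega t$, $u=\Omega^2X$ and $\Delta=k_+-k_-\ne0$. Equation (5) becomes

$$u''+\varepsilon^2g(u)=\cos s.$$

**Passage through zero.** With $\omega_\pm=\varepsilon\sqrt{k_\pm}$, the solutions on the two sides are

$$
u_\pm(s;V,\phi)=\frac{V}{\omega_\pm}\sin\omega_\pm(s-\phi)-\frac{\cos s}{1-\omega_\pm^2}.
$$

Let $V$ range over a compact interval in $(0,\infty)$. For small $\varepsilon$, the zeros of $u$ lie within a bounded distance of those of the first term. An upward passage takes $u_-(\cdot\,;V,\phi)$ to $u_+(\cdot\,;V_1,\phi_1)$ and defines a map $U(V,\phi)=(V_1,\phi_1)$.

Put $u_0=V(s-\phi)-\cos s$. During the passage,

$$u_\pm=u_0-\varepsilon^2k_\pm\big[V(s-\phi)^3/6+\cos s\big]+O(\varepsilon^4).$$

Variation of constants therefore gives, beyond the last zero,

$$
V_1(s-\phi_1)-V(s-\phi)=\varepsilon^2\Delta\Big\{\frac{V(s-\phi)^3}{6}+\cos s-\int_{-\infty}^s(s-\sigma)[u_0(\sigma)]_+d\sigma\Big\}+o(\varepsilon^2). \tag{S2}
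$$

The remainder estimate holds in $C^1$ with respect to $(V,\phi)$ by dominated convergence, because $u_0$ has finitely many zeros.

Define

$$
W=\frac12\int_{-\infty}^L[u_0]_+^2ds-\frac{V^2(L-\phi)^3}{6}+V\big[(L-\phi)\sin L+\cos L\big]-\frac L4-\frac{\sin2L}{8},
$$

which is independent of $L$ for large $L$. With $E=V^2/2$, matching slope and value in Eq. (S2) gives

$$
E_1-E=\varepsilon^2\Delta\,\partial_\phi W+o(\varepsilon^2),\qquad
\phi_1-\phi=-\varepsilon^2\Delta\,\partial_EW+o(\varepsilon^2). \tag{S3}
$$

**Return map.** Let $\rho_0$ change the sign of $\phi$, and let $T_\beta$ add $\beta$ to $\phi$. By time reversal, the downward passage is $\rho_0U^{-1}\rho_0$. One full oscillation is therefore described by

$$
R=T_{\beta_-}\rho_0U^{-1}\rho_0T_{\beta_+}U,\qquad \beta_\pm\equiv\pi/\omega_\pm\pmod{2\pi}.
$$

Both $\rho=T_{\beta_-}\rho_0$ and $\rho R$ are involutions, so $\rho R\rho=R^{-1}$.

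Fix a detuning $\ell$. For large integers $N$, choose small $\varepsilon$ with

$$\pi/\omega_++\pi/\omega_-=2\pi N-\varepsilon^2\Delta\ell.$$

Let $N\to\infty$ along a sequence for which $N\sqrt{k_+}/(\sqrt{k_+}+\sqrt{k_-})\to0$ modulo 1. Such a sequence exists by Dirichlet's approximation theorem. We can then take $\beta_\pm\to0$, with $\beta_++\beta_-=-\varepsilon^2\Delta\ell$.

The map $R$ is the $N$th iterate of the period map in the coordinates $(V,\phi)$. It has the form (S3), with $W$ replaced by

$$
\mathcal H=W(V,\phi)+W(V,-\phi)+\ell E.
$$

**Evaluation of $\mathcal H$.** Put $z=1/V$. Differentiating $W$ twice gives

$$
z^2\partial_\phi^2W=\int\big(\mathbf 1_{s-z\cos s>\phi}-\mathbf 1_{s>\phi}\big)ds .
$$

For $n\ge1$, the $n$th complex Fourier coefficient of the right side is

$$\frac1{2\pi}\int_0^{2\pi}\!\!\int_s^{s-z\cos s}e^{-in\phi}\,d\phi\,ds=\frac{i^{n+1}J_n(nz)}{n},$$

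where $J_n$ is the Bessel function. Next, take $L=\phi+L_0$ in the definition of $W$. The integral term then averages over $\phi$ to $V^2L_0^3/6+L_0/4$, so $W+\phi/4$ is periodic with mean zero. Consequently,

$$
\mathcal H=\frac1{z^2}\Big[\frac\ell2+4\sum_{n\ \rm odd}\frac{\sin(n\pi/2)}{n^3}J_n(nz)\cos n\phi\Big]. \tag{S4}
$$

Let $z_0$ be a large multiple of $2\pi$, and set

$$p_{1}=z-z_0+\phi,\qquad p_{2}=z-z_0-\phi,\qquad A_0=2\sqrt{2/\pi}\,z_0^{-5/2},\qquad \ell=A_0z_0^3.$$

For each odd $n$, the large-argument expansion gives

$$\sin(n\pi/2)J_n(nz)=\sqrt{\frac{2}{\pi nz}}\,\big[\sin(nz-\pi/4)+o(1)\big],$$

and it may be differentiated. Van der Corput's lemma [15], applied to Bessel's integral, gives $|\partial_z^jJ_n(nz)|\le Cn^j(nz)^{-1/2}$ for $j\le2$ and $z\ge2$, uniformly in $n$. The normalized, twice differentiated series is thus dominated by $C\sum n^{-3/2}$. Up to an additive constant, $\mathcal H/A_0$ converges in $C^2$ on compact sets to $f(p_1)+f(p_2)$, where

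$$
f(p)=-\frac p2+\sum_{n\ \rm odd}n^{-7/2}\sin(np-\pi/4). \tag{S5}
$$

Choose first $z_0$ and then $N$ large. Since $dE=-z^{-3}dz$ and $z/z_0\to1$, we obtain return maps

$$
R_j=\mathrm{id}+\tau_j\big[(f'(p_2),-f'(p_1))+o(1)\big]\quad\text{in }C^1,\qquad 0\ne\tau_j\to0. \tag{S6}
$$

Their reversors $\rho_j$ converge to the interchange of $p_1$ and $p_2$.

**The limiting saddle cycle.** Over odd $n\ge3$, we have $\sum n^{-5/2}<0.11$ and $\sum n^{-3/2}<0.7$. Hence

$$|f'(p)-\cos(p-\pi/4)+\tfrac12|<0.11,\qquad |f''(p)+\sin(p-\pi/4)|<0.7.$$

A zero of $f'$ requires $0.39\le\cos(p-\pi/4)\le0.61$. In $[-\pi,\pi]$ this defines two intervals, one negative and one positive. On each, $f'$ changes sign, and $f''\neq0$ because $|\sin(p-\pi/4)|>0.79$. So $f$ has exactly two critical points in $[-\pi,\pi]$: a nondegenerate minimum $p_*<0$ and a nondegenerate maximum $p^*>0$. Moreover $f(-\pi)>\pi/2>f(p^*)$, so $f(p_0)=f(p^*)$ for some $p_0\in(-\pi,p_*)$.

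On the square $[p_0,p^*]^2$, the function $f(p_1)+f(p_2)$ increases along rays from $(p_*,p_*)$. Its level set at height $f(p_*)+f(p^*)$ is therefore a closed curve. This curve consists of the saddles $(p_*,p^*)$ and $(p^*,p_*)$ and two connecting orbits, one in each direction.

Each connecting orbit crosses the diagonal transversally. Each also crosses $p_1=0$ transversally, because there $f(p_*)<f(p_2)<f(p^*)$ and so $f'(p_2)\neq0$.

By Eq. (S6), $R_j$ has two nearby saddles, exchanged by $\rho_j$. The iterates $R_j^{\lfloor1/|\tau_j|\rfloor}$ converge in $C^1$ to the time-one map of the limiting flow, or its inverse. Compact pieces of the invariant manifolds therefore converge in $C^1$.

Consider either connection near the diagonal, and put $\varphi=\phi-\beta_-/2$. The unstable manifold is a graph $z=h(\varphi)$. By reversibility, the stable manifold is $z=h(-\varphi)$. Their difference is odd, so it either takes both signs or vanishes identically. In the first case the manifolds cross topologically. In the second they share a fundamental domain and form a single connection $\Gamma$.

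**Splitting by grazing.** We now exclude $\Gamma$. The argument is in the spirit of Ushiki's analytic obstruction to saddle connections [16] and of Kryzhevich's use of manifolds bent by grazing [8].

In the upward passage, the extrema of $zu_0=s-\phi-z\cos s$ are nondegenerate. Modulo $2\pi$, the minimum values are $-\chi(z)-\phi$ and the maximum values are $\chi(z)-\phi+\pi$, where

$$\chi(z)=\sqrt{z^2-1}+\arcsin(1/z).$$

As $z_0\to\infty$, these values converge in $C^1$ to $-p_1$ and $p_2+\pi$. In the downward passage, $p_1$ and $p_2$ are interchanged. The extreme values of the true solution converge in $C^1$ to those of $u_0$ as $N\to\infty$. Since the cycle lies inside $(-\pi,\pi)^2$, we may choose the sequence so that, for large $j$:

1. Every multiple zero of a solution on $\Gamma$ is a nondegenerate minimum.
2. Solutions near the saddles have only simple zeros, so the local invariant manifolds are smooth.
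3. At some point of $\Gamma$ near $p_1=0$, a minimum value passes through zero with nonzero derivative along $\Gamma$.

Follow the solution in item 3 from a time $s_0$, when it lies on the local unstable manifold, to a time $s_1$, when it lies on the local stable manifold. Parametrize the former smoothly by $\sigma$, with $\sigma=0$ for this solution. Denote the solutions by $u^\sigma$ and put $\xi^\sigma=\partial_\sigma u^\sigma$. The variational equations give

$$
\Big[\xi^\sigma(\xi^0)'-(\xi^\sigma)'\xi^0\Big]_{s_0}^{s_1}
=\varepsilon^2\int_{s_0}^{s_1}\big[g'(u^\sigma)-g'(u^0)\big]\xi^\sigma\xi^0\,ds. \tag{S7}
$$

Each boundary term is a cross product of tangent vectors to a smooth curve at points $O(|\sigma|)$ apart. The left side is thus $O(|\sigma|)$.

On the right, each simple zero of $u^0$ contributes $O(|\sigma|)$. Each of the finitely many double zeros $s_i$ contributes

$$-\varepsilon^2\Delta\,\big[\xi^0(s_i)^2+o(1)\big]\,l_i(\sigma),$$

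where $l_i=O(|\sigma|^{1/2})$ is the length of the nearby interval on which $u^\sigma<0$. By item 1, all these leading terms have the same sign. By item 3, one of them has $\xi^0(s_i)\ne0$, and then $l_i\ge c|\sigma|^{1/2}$ for one sign of $\sigma$. The right side is therefore not $O(|\sigma|)$, which is a contradiction.

Both pairs of manifolds thus cross topologically, and the entropy is positive [11]. By SM1, Eq. (5) has a transverse homoclinic orbit that persists for small $\delta>0$ and nearby $\Omega$. Together with SM4, this proves Theorem 1(a).

### SM3. Stiff contact

Now $k_-=1$, $k_+=1+K$ and $\delta=\lambda\sqrt K$. Let $R_0\cos\Omega(t-t_0)$, with $R_0>0$, be the steady solution of Eq. (5) without scales. Define

$$
s=\sqrt K(t-t_0),\quad \varpi=\frac{\Omega}{\sqrt K},\quad T=\frac{2\pi}{\varpi},\quad \mu=\frac{2\pi K}{\delta\Omega^3},\quad P(s)=\frac{1-\cos\varpi s}{\varpi^2}.
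$$

The substitution $X=R_0\varpi^2(w-P)$ gives exactly

$$
w''+\lambda w'+\frac wK+[w-P(s)]_+=\frac{\lambda\mu}{T}. \tag{S8}
$$

**Limiting period map.** Fix $\lambda$, keep $\mu$ in a compact subset of $(0,\infty)$, and let $K\to\infty$. Then $T$ is of order $K^{1/3}$. Start at $s=-L$ with $(w,w')=(z,v)$ in a compact set. On $[-L,L]$, Eq. (S8) converges to

$$
w''+\lambda w'+[w-s^2/2]_+=0. \tag{S9}
$$

Here $w+w'/\lambda$ is nonincreasing, so both it and $w$ stay below $z+|v|/\lambda$. Let $h(z,v)$ be the value of $w+w'/\lambda$ at $s=L$.

Without contact, Eq. (S8) has decay rates $\lambda+o(1)$ and $O(1/K)$. Over $[L,T-L]$, this linear flow takes the state to $(h+\mu,0)+o(1)$, while keeping $w\le z+|v|/\lambda+\mu+o(1)$. Since $P\ge2L^2/\pi^2$ on that interval, no contact occurs there if $L$ is fixed and large.

The period map therefore converges uniformly on compact sets to

$$
(z,v)\mapsto(h(z,v)+\mu,\,0). \tag{S10}
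$$

Where all contact crossings are simple, the convergence holds in every $C^r$ with respect to $(z,v,\mu)$, by the argument of Lemma 1 and the explicit linear flow. On $v=0$, the limit reduces to

$$
\Phi(z)=z+\mu-\frac1\lambda\int[w-s^2/2]_+ds. \tag{S11}
$$

In particular, $\Phi(z)=z+\mu$ for $z\le0$.

**Proof of Theorem 2(a).** Equation (7) says that $\mu=3/2$. Take $z=3/2$, $v=0$ and $\xi=w-s^2/2$. Contact begins at $s=-\sqrt3$ with $\xi'=\sqrt3$. Since $w'\le0$, we have during contact

$$\xi''+\xi=-1-\lambda w'\ge-1.$$

Variation of constants then gives

$$\xi(\sigma-\sqrt3)\ge\sqrt3\sin\sigma+\cos\sigma-1>0\qquad(0<\sigma<2\pi/3).$$

The integral in Eq. (S11) is therefore at least $2\sqrt3-2\pi/3>1.36$. For $\lambda\le0.3$,

$$\Phi(\mu)<3-1.36/\lambda<-\mu.$$

Since $\Phi(0)=\mu$, there is $z_1\in(0,\mu)$ with $\Phi(z_1)=0$. Thus

$$\Phi^2(-\mu)=\Phi^2(z_1)=\mu>z_1,\qquad \Phi^2(0)<-\mu.$$

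For small $\epsilon>0$, the map $\Phi^2$ stretches each of the disjoint intervals $[-\mu,-\epsilon]$ and $[\epsilon,z_1]$ strictly across $[-\mu,z_1]$. By Eq. (S10), the second iterate of the period map does the same to thin rectangles over these intervals when $K$ is large, while compressing the $v$ direction. This topological horseshoe factors onto the two-shift [17] and has positive entropy. SM1 and SM4 complete the proof. ∎

**Proof of Theorem 2(b).** Rescale $z,w,\mu$ by $\lambda^2$ and $s$ by $\lambda$. Equation (S9) becomes

$$w''+\lambda^2w'+\lambda^2[w-s^2/2]_+=0,$$

and the factor $1/\lambda$ disappears from Eq. (S11). As $\lambda\to0$, we have $w\to z$. Hence $\Phi$ converges to $h_0+\mu$ in every $C^r$ on compact sets avoiding $z=0$, where

$$
h_0(z)=z-c_0[z]_+^{3/2},\qquad c_0=4\sqrt2/3.
$$

This is the familiar $3/2$-power law of soft grazing [18]. Its critical point is $z=1/8$, where $h_0=1/24$ and $h_0''=-4$.

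For large $n$, let $\mu_n\sim(n/c_0)^2$ solve

$$h_0(y_n)+(n-1)\mu_n=1/8,\qquad y_n=\mu_n+1/24.$$

At $\mu=\mu_n$, the critical point goes to $y_n$, then to a negative value, and returns to $1/8$ by translations through negative values. Near this orbit, the $n$th iterate of $h_0+\mu$ is

$$z\mapsto h_0\big(h_0(z)+\mu\big)+(n-1)\mu.$$

Put $A=-2h_0'(y_n)\sim3n$ and $B=-h_0'(y_n)-n+1\sim n/2$. Use the variables

$$z=\frac18-\frac ZA,\qquad \mu=\mu_n+\frac a{AB}.$$

Taylor expansion shows that the $n$th iterate is $Z\mapsto a-Z^2+O(1/n)$, in every $C^r$ on compact sets. The orbit avoids $z=0$, so all its contact crossings are simple.

Now choose, in order, $n$ large, $\lambda$ small, a small unit for $v$, $K$ large, and finally $\gamma$ and $\kappa_e/\gamma$ small. By Eq. (S10) and Lemma 1, the $n$th iterate of the sROM period map is as $C^r$-close as desired to $(Z,v)\mapsto(a-Z^2,0)$. The Mora–Viana theorem applies. At fixed $\delta$ and $K$, the change of parameter from $a$ to $\Omega$ is a diffeomorphism, so it preserves positivity of measure. ∎

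### SM4. Persistence in the continuum beam

**Proposition.** *Suppose Eq. (5) has a transverse homoclinic orbit at $(\delta,\Omega)$, with $\delta>0$. Then the texture has zero-threshold chaos there.*

SM1 proves this for the sROM. For Eq. (2), note that $g(X\sin x)=g(X)\sin x$. Thus $X(t)\sin x$ solves the beam equation with the limiting law $g$ exactly. We continue these solutions to the law $M_\gamma$, which couples the modes.

**Step 1: the higher modes.** With $q(t)=g'(X(t))$, the linearized equations are

$$
\ddot v+\delta_n\dot v+n^4q(t)v=0. \tag{S12}
$$

Let $q_p$, of period $T_p$, and $q_h$ be the coefficients along the periodic and homoclinic solutions. At fixed $\delta$, neither depends on $\nu$. For $n=1$, both equations have an exponential dichotomy on $\mathbb R$, by hyperbolicity and transversality [19]. Fix $n\ge2$.

For $q_p$, the Floquet multipliers have product $e^{-\delta_nT_p}<1$. A multiplier on the unit circle must therefore be $\pm1$. The characteristic polynomial evaluated at $\pm1$ is entire in $\delta_n$, and it is nonzero for large $\delta_n$ by Lemma 2. We exclude the countably many $\nu$ at which it vanishes.

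By Eq. (S1), $q_h$ approaches translates of $q_p$ in $L^1$ over successive periods as $t\to\pm\infty$. Its equation thus has dichotomies of equal rank on both half-lines. These join to a dichotomy on $\mathbb R$ unless there is a nonzero bounded solution $v$ [19].

Such a solution requires one multiplier of modulus greater than one. The other then has modulus less than $e^{-\delta_nT_p}$. So $v$ decays exponentially at $-\infty$, and faster than $e^{-\delta_nt}$ at $+\infty$. It follows that $\psi=e^{\delta_nt/2}v$ lies in $L^2(\mathbb R)$ and satisfies

$$
-\ddot\psi-n^4q_h\psi=-\tfrac14\delta_n^2\,\psi.
$$

The operator on the left is self-adjoint and independent of $\nu$. It has at most countably many eigenvalues, so this excludes only countably many further $\nu$.

Fix $\nu$ outside the excluded sets for all $n$. The period matrices of Eq. (S12) depend continuously on the initial data of $X$, by Eq. (S1). They are hyperbolic over the closure of the homoclinic orbit, and by the cone criterion they remain so over nearby invariant sets. For any given $n_0$, we can therefore choose a horseshoe $\Lambda$ on which Eq. (S12) has uniform dichotomies for all $n\le n_0$.

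**Step 2: an integral equation.** Let $G_n$ be the causal kernel with Laplace transform $n^4/(z^2+\delta_nz+n^4)$. Let $G(t)=\nu^{-1}e^{-t/\nu}$ for $t>0$. For large $n$,

$$G_n=\frac{n^4\,(e^{-r_nt}-e^{-r_n't})}{r_n'-r_n},\qquad r_n=\nu^{-1}+O(n^{-4}),\qquad r_n'=\nu n^4+O(1).$$

Thus $S_n=G_n-G$ has $L^1$ norm $O(n^{-4})$. Writing $*$ for convolution in time, define

$$\mathcal Sf=\sum_n(S_n*f_n)\sin nx.$$

This operator maps uniformly bounded families to bounded equicontinuous families.

Put $u=\kappa/\gamma$ and $N(u)=M_\gamma(u)-u$. Let $u_{\rm lin}$ be the steady curvature of the bare beam under unit load. For bounded solutions, Eq. (3) is equivalent to

$$u+G*N(u)+\mathcal SN(u)=u_{\rm lin}.$$

We eliminate the local part by setting $w=u+G*N(u)$, a device related to Pego's transformation in viscoelasticity [20]. Given a bounded continuous $w$, the difference $v=u-w$ must solve

$$\nu\dot v+M_\gamma(v+w)=w$$

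at each $x$. The slopes of $M_\gamma$ are at least one, so there is exactly one bounded solution. It depends continuously on $w$, with exponentially fading memory. Writing $u=\mathcal Uw$, we must solve

$$
w+\mathcal SN(\mathcal Uw)=u_{\rm lin} \tag{S13}
$$

among bounded continuous functions on $\mathbb R\times[0,\pi]$, with the supremum norm.

For measurable $\tilde q(t,x)\in[1,k^*]$, define

$$A_{\tilde q}f=f+G*[(\tilde q-1)f],\qquad B_{\tilde q}=(\tilde q-1)A_{\tilde q}^{-1}.$$

The function $v=A_{\tilde q}^{-1}f-f$ solves $\nu\dot v+\tilde qv=-(\tilde q-1)f$. Hence $\|A_{\tilde q}^{-1}\|\le k^*$. Subtracting two such equations gives

$$
|(B_{\tilde q}-B_q)f|\le C\|f\|\,\big(|\tilde q-q|+G*|\tilde q-q|\big). \tag{S14}
$$

Let $\tilde q$ be the chord slope of $M_\gamma$ between $\mathcal Uw_1$ and $\mathcal Uw_2$, with $\tilde q=q$ where they coincide. Then

$$
N(\mathcal Uw_1)-N(\mathcal Uw_2)=B_{\tilde q}(w_1-w_2). \tag{S15}
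$$

**Step 3: inversion and contraction.** For $q=g'(X(t))$, the operator $\mathcal L=I+\mathcal SB_q$ acts on mode $n$ as

$$\mathcal L_n=I+S_n*B_q=\big[I+G_n*(q-1)\big]A_q^{-1}.$$

We have $\|\mathcal L_n-I\|\le Cn^{-4}\le1/2$ for $n>n_0$, where $n_0$ depends only on $\delta,\nu,k^*$. Choose $\Lambda$ in Step 1 for this $n_0$.

For $n\le n_0$, inverting the bracket amounts to finding the unique bounded solution of Eq. (S12) with a bounded right side. The dichotomy provides it. Therefore

$$\mathcal L^{-1}f=f+\sum_n\big[(\mathcal L_n^{-1}-I)f_n\big]\sin nx$$

is bounded, uniformly for $X$ in $\Lambda$.

Put $u_*=X\sin x$ and $w_*=A_qu_*$, so that $\mathcal Lw_*=u_{\rm lin}$. In the small-amplitude limit, $\|\mathcal Uw_*-u_*\|=o(1)$, and $w_*$ satisfies Eq. (S13) up to $o(1)$.

On the ball $\|w-w_*\|\le\rho$, we eventually have $\|\mathcal Uw-u_*\|\le2k^*\rho$. The chord slope in Eq. (S15) is then $q+o(1)$ wherever $|X|\sin x>3k^*\rho$. By Eq. (S1), the area of the remaining set in each period tends to zero with $\rho$.

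For $\|f\|\le1$, Eq. (S14) now shows that $(B_{\tilde q}-B_q)f$ is uniformly bounded and small in space-time $L^1$ over every period. Its image under $\mathcal S$ is uniformly small. Indeed, the tail of the series is controlled by $\sum\|S_n\|_{L^1}$, and each remaining kernel is bounded and decays exponentially.

Choose $\rho$ small, and then $\gamma$ and $\kappa_e/\gamma$ small for the raised engagement curvatures. The map

$$w\mapsto w-\mathcal L^{-1}\big[w+\mathcal SN(\mathcal Uw)-u_{\rm lin}\big]$$

is then a contraction of the ball into itself, with constant $1/2$. Its fixed point gives a response

$$
\kappa=\gamma\big[X(t)\sin x+o(1)\big], \tag{S16}
$$

uniformly in $t$, $x$ and $X\in\Lambda$.

**Step 4: conjugacy.** By uniqueness of the fixed point, the correspondence $X\mapsto\kappa$ commutes with translation by forcing periods. Distinct solutions in a hyperbolic horseshoe separate by a fixed distance at some time, so Eq. (S16) makes the correspondence injective.

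It is also continuous. If $X_j\to X$ locally uniformly, the corresponding $w_j$ are equicontinuous by Eq. (S13). Any locally uniform limit solves Eq. (S13) in the ball belonging to $X$, and so equals the fixed point there.

Since $\Lambda$ is compact, the correspondence is a conjugacy onto its image. This proves the proposition and completes the proofs of Theorems 1(a) and 2(a). ∎
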